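# An elementary proof of Furman's orbit equivalence rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Furman's orbit equivalence rigidity theorem for lattices in higher rank simple Lie groups without using the superrigidity theorems of Margulis and Zimmer, Ratner's theorem, measure equivalence rigidity, or the theory of algebraic groups. For free actions the proof uses only textbook Lie theory and ergodic theory. The main new step pairs two boundary measures by the Killing form. This gives a section of a vector bundle that is invariant under a maximal split torus, with no integrability assumption.

## 1. Introduction

Let $\tilde G$ be a connected simple Lie group with finite centre and real rank at least 2. Write

$$\mathfrak g=\operatorname{Lie}\tilde G,\qquad G=\operatorname{Ad}\tilde G\ \subset\ H=\operatorname{Aut}(\mathfrak g)\ \subset\ \mathrm{GL}(\mathfrak g).$$

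Measure spaces are standard, and *pmp* means probability measure preserving. Identities between measurable maps hold almost everywhere, and *free* means essentially free.

Two ergodic pmp actions of countable groups are *weakly orbit equivalent* if their orbit relations, restricted to some sets of positive measure, are isomorphic by a measure class preserving map. They are *virtually isomorphic* if the groups and the actions become isomorphic after the following operation on each side: divide the group and the space by a finite normal subgroup, then pass to an ergodic component of a finite index subgroup.

Let $\Gamma<\tilde G$ be a lattice with a pmp action on $(X,\mu)$. A *standard quotient* is a $\Gamma$-equivariant map $\pi:X\to G/\Delta$, where $\Delta<G$ is a lattice and $\pi_*\mu$ is Haar measure. Given one, put

$$\Omega_\pi=\{(x,g)\in X\times G:\ \pi(x)=g\Delta\},\qquad X_\pi=\Gamma\backslash\Omega_\pi .$$

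Here $\Gamma$ acts diagonally, and $\Delta$ acts by $\delta(x,g)=(x,g\delta^{-1})$. The measure on $\Omega_\pi$ is the lift of $\mu$ by counting measure on the fibres.

**Theorem** (Furman [F2, Theorems A and C]). *Let $\Gamma<\tilde G$ be a lattice with an ergodic pmp action on a nonatomic space $(X,\mu)$. Let $\Lambda\curvearrowright(Y,\nu)$ be a free ergodic pmp action of any countable group, weakly orbit equivalent to $\Gamma\curvearrowright X$. Then $\Lambda\curvearrowright Y$ is virtually isomorphic either to $\Gamma\curvearrowright X$, or to $\Delta\curvearrowright X_\pi$ for some standard quotient $\pi:X\to G/\Delta$.*

*In particular, if $X$ has no standard quotient, the two groups and the two actions are virtually isomorphic.*

*Conversely, every $\Delta\curvearrowright X_\pi$ is free, ergodic, finite measure preserving, and weakly orbit equivalent to $\Gamma\curvearrowright X$.*

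### Previous proofs

Furman deduces the theorem from his measure equivalence rigidity theorem [F1]. That proof analyses self-couplings of $\Gamma$ using the superrigidity theorems of Zimmer [Z] and Margulis [Ma]. It then builds a representation of $\Lambda$, and shows that the image is a lattice by a further use of superrigidity. The final dichotomy comes from Ratner's measure classification [R2].

The construction of the representation was developed in [MS, Ki, GH], and was streamlined by Bader, Furman and Sauer [BFS]; see also [F3]. This gives the simplest route I know of in the literature. It still takes Zimmer's and Ratner's theorems as inputs. These inputs have shorter modern treatments: Bader and Furman [BF] use algebraic representations of ergodic actions, and Einsiedler [E] treats $\mathrm{SL}_2(\mathbb R)$-invariant measures.

### What is new

The theorem is Furman's. The contribution here is a short, complete proof in which both deep inputs are replaced by direct arguments.

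1. **Superrigidity is replaced by linear algebra** (§3). The hard step in the vector bundle approach to superrigidity is to find a section invariant under a maximal split torus. It is usually obtained from Lyapunov exponents, which require integrability, or from proximality of boundary maps. We obtain it from the Markov–Kakutani theorem and the formula $v\otimes v'/B(v,v')$. To my knowledge this construction is new. The finite covolume of both cocycles then makes algebraic hulls unnecessary.
2. **Ratner's theorem is replaced by one shearing argument** (§5). In the case needed, a single nontrivial symmetry already forces the measure to be Haar. No analysis of intermediate subgroups occurs.
3. **The remaining steps are short** (§4, §6). No couplings are composed. Finiteness of the kernel, discreteness of the image and finiteness of the covolume all follow from one identity.

Several ideas are borrowed, and are proved here in the form needed. Lemma 1 is Furstenberg's proof of Borel density [Fg]. Step 3 of §3 is Margulis's centralizer argument; see [Mo, Ch. 16]. Doubling the space and using uniqueness, in §4, is Furman's idea, in a form close to [BFS, GH]. Shearing is Ratner's idea [R1].

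### Results used

From Lie theory [Kn] we use the following.

- $G$ is the identity component of $H$ and has finite index in it. Both groups are unimodular, and $G$ is simple. The Killing form $B$ is nondegenerate, and all derivations of $\mathfrak g$ are inner.
- Representations of $G$ (always real, continuous and finite-dimensional) are completely reducible. $G$ is generated by one-parameter subgroups that act unipotently in every representation. Hence $G$ acts trivially on any invariant line, and on any invariant subspace with an invariant Euclidean structure.
- For an Iwasawa decomposition $G=KAN$, we have $G=KAK$ (Cartan) and $G=N\cdot N_G(A)\cdot N$ (Bruhat).

Besides the theorems of Poincaré, Birkhoff, Egorov and Markov–Kakutani, we use two standard facts from ergodic theory.

- *Moore's theorem* [Z, §2.2]. In an ergodic pmp action of $G$, every closed noncompact subgroup acts ergodically.
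- *Measurable selection* [FMW, 3.6]. Two $H$-valued cocycles that are cohomologous on almost every ergodic component are cohomologous.

Finally, the theorem does not assume that $\Gamma$ acts freely. Exactly as in [F2], we reduce to the free case by the *Stuck–Zimmer theorem* [SZ]: an ergodic pmp action of a lattice in $G$ on a nonatomic space is free. It is used for nothing else.

## 2. Lattice cocycles

In §§2–4, $\Lambda\curvearrowright(Y,\nu)$ is any pmp action of a countable group. A measurable cocycle $c:\Lambda\times Y\to G$ defines a measure preserving action on $Y\times G$ by

$$\lambda(y,g)=(\lambda y,\ c(\lambda,y)g).$$

Call $c$ a **lattice cocycle** if this action has a fundamental domain $D$ of finite measure. This property passes to almost every ergodic component of $Y$. It also passes to pullbacks along pmp extensions $Y'\to Y$, by taking the preimage of $D$.

Right translations by $G$ commute with $\Lambda$. So $G$ acts on $Z_c=\Lambda\backslash(Y\times G)\cong D$, preserving a finite measure. This action is ergodic if $\Lambda\curvearrowright Y$ is, because a function on $Y\times G$ invariant under both groups is a $\Lambda$-invariant function of $y$.

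**Lemma 1.** *Let $c$ be a lattice cocycle and $V$ a representation of $G$. Let $E(y)\subset V$ be a measurable family of subspaces with $E(\lambda y)=c(\lambda,y)E(y)$. Then almost every $E(y)$ is $G$-invariant. In particular, $E$ is constant if $Y$ is ergodic.*

*Proof.* The map $(y,g)\mapsto g^{-1}E(y)$ is $\Lambda$-invariant. It pushes the measure of $Z_c$ to a finite $G$-invariant measure on the Grassmannian of $V$.

If $u$ is unipotent and $E$ is a subspace, the Plücker coordinates of $u^nE$ are polynomials in $n$. So $u^nE$ converges to a $u$-fixed point. By Poincaré recurrence, almost every $E$ is itself fixed by $u$. Apply this to countably many unipotent elements generating a dense subgroup of $G$. ∎

We also need a substitute for the covariance of a measure that may have no moments.

**Lemma 2.** *Let $W$ be a finite-dimensional real vector space. For a finite measure $\sigma$ on $W$, let $W_\sigma$ be the span of its support. There is a Borel $\mathrm{GL}(W)$-equivariant map $\sigma\mapsto q(\sigma)\in W\otimes W$ such that $q(\sigma)$ is a positive definite symmetric element of $W_\sigma\otimes W_\sigma$.*

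*Proof.* For $\xi\in W^*$, $v\in W$ and $n\ge1$, put

$$t(\xi)=\int\min(1,|\xi(w)|)\,d\sigma(w),\qquad \|v\|_n=\sup\{|\xi(v)|:\ t(\xi)<1/n\}\in[0,\infty].$$

Fix an auxiliary Euclidean norm $|\cdot|$. Since $t$ is continuous and $t(0)=0$, we have $\|v\|_n\ge\varepsilon_n|v|$ for some $\varepsilon_n>0$.

The value $t(\xi)$ depends only on $\xi|_{W_\sigma}$. It is positive on the unit sphere of $W_\sigma^*$ and nondecreasing along rays. Hence $\|\cdot\|_n$ is finite on $W_\sigma$ for large $n$. Take the least $n$ for which it is finite $\sigma$-almost everywhere, and set

$$q(\sigma)=\int\frac{v\otimes v}{1+\|v\|_n^2}\,d\sigma(v).$$

The integrand is bounded and the weight is positive almost everywhere, so $q(\sigma)$ has the stated form. The definition does not involve $|\cdot|$, so it is equivariant. It is Borel because the supremum can be taken over a fixed countable dense set of $\xi$. ∎

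## 3. Any two lattice cocycles are cohomologous

**Proposition 3.** *Let $c$ and $d$ be lattice cocycles over the same action. There is a unique measurable $F:Y\to H$ such that*

$$F(\lambda y)\,c(\lambda,y)=d(\lambda,y)\,F(y).$$

*Proof of uniqueness.* Given two solutions, put $F=F_2^{-1}F_1$. Then $F(\lambda y)=c(\lambda,y)F(y)c(\lambda,y)^{-1}$. By Lemma 1, the line $\mathbb RF(y)\subset\operatorname{End}\mathfrak g$ is invariant under conjugation by $G$. So $F(y)$ commutes with $G$. For $v\in\mathfrak g$ this gives

$$\operatorname{ad}(F(y)v)=F(y)(\operatorname{ad}v)F(y)^{-1}=\operatorname{ad}v,$$

and therefore $F(y)=1$.

*Proof of existence.* By measurable selection, we may assume that $Y$ is ergodic.

For a Borel $G$-space $M$, let $\mathcal S(M)$ be the set of *sections*: measurable maps $s:Y\times G\to M$, modulo null sets, such that

$$s(\lambda y,\ c(\lambda,y)g)=d(\lambda,y)\,s(y,g).$$

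The group $G$ acts on $\mathcal S(M)$ by $(hs)(y,g)=s(y,gh)$.

Call two probability measures on the projective space $\mathbb P\mathfrak g$ *orthogonal* if $B(v,v')=0$ for almost every $([v],[v'])$ with respect to their product. Equivalently, the spans of their supports are $B$-orthogonal.

**Step 1. There are $A$-invariant $\eta,\eta'\in\mathcal S(\operatorname{Prob}\mathbb P\mathfrak g)$ that are non-orthogonal on a set of positive measure.**

Restriction to a fundamental domain $D$ for $c$ identifies $\mathcal S(\operatorname{Prob}\mathbb P\mathfrak g)$ with a nonempty weak\* compact convex subset of $L^1(D,C(\mathbb P\mathfrak g))^*$. Each element of $G$ acts as the adjoint of an isometry. Since $AN$ is solvable, repeated use of the Markov–Kakutani theorem gives an $AN$-fixed section $\eta$.

Let $E(y)\subset\mathfrak g$ be the span of the support of $\int\eta(y,g)\,d\kappa(g)$, where $\kappa$ is a probability measure equivalent to Haar measure. This nonzero subspace depends only on the measure class of $\kappa$. Hence $E(\lambda y)=d(\lambda,y)E(y)$. By Lemma 1 applied to $d$, and simplicity of $\mathfrak g$, we get $E(y)=\mathfrak g$.

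Suppose that for every $h\in G$, the sections $\eta$ and $h\eta$ were orthogonal almost everywhere. By Fubini, $\eta(y,g)$ and $\eta(y,g')$ would be orthogonal for almost every $(y,g,g')$. Then $B$ would vanish on $E(y)\times E(y)=\mathfrak g\times\mathfrak g$, which is false.

So some pair $(\eta,h\eta)$ is non-orthogonal on a set of positive measure. Write $h=nwn'$ with $n,n'\in N$ and $w\in N_G(A)$. Then $(\eta,h\eta)=(n\eta,nw\eta)$ is a translate of $(\eta,w\eta)$. Take $\eta'=w\eta$. It is $A$-invariant because $w$ normalizes $A$.

**Step 2. For some nontrivial irreducible representation $V$, the space $\mathcal S(V)$ contains a nonzero $A$-invariant vector $s$.**

Let $W=\mathfrak g\otimes\mathfrak g$. On the set where $B(v,v')\neq0$, the formula

$$([v],[v'])\ \longmapsto\ \frac{v\otimes v'}{B(v,v')}\in W$$

defines a $G$-equivariant map. Restrict $\eta(y,g)\otimes\eta'(y,g)$ to this set, and let $\sigma(y,g)$ be its image. Then $q(\sigma(y,g))$ is an $A$-invariant section with values in $W\otimes W$.

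Wherever $\eta$ and $\eta'$ are non-orthogonal, the value $q(\sigma)$ is not fixed by $G$. Otherwise $G$ would preserve $W_\sigma$ and a Euclidean structure on it, and so would fix $W_\sigma$ pointwise. But $W_\sigma$ contains a nonzero tensor $v\otimes v'$, and $\mathbb Rv$ would then be an ideal of $\mathfrak g$.

Decompose $W\otimes W$ into irreducible representations. The projection of our section to some nontrivial summand $V$ is therefore nonzero.

**Step 3. The span $U$ of $Gs$ is finite-dimensional.**

Let $a\in A\setminus\{1\}$, with centralizer $C(a)$. Let $U_0\subset\mathcal S(V)$ be a finite-dimensional $A$-invariant subspace. We claim that the span of $C(a)U_0$ is again finite-dimensional and $A$-invariant. Invariance is clear, since $A\subset C(a)$.

Consider linearly independent linear maps $j_1,\dots,j_k:U_0\to\mathcal S(V)$ that commute with $a$. Evaluation gives maps $j_i(y,g)\in\operatorname{Hom}(U_0,V)$ satisfying

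$$j_i(y,ga)=j_i(y,g)\circ a|_{U_0},\qquad j_i(\lambda(y,g))=d(\lambda,y)\circ j_i(y,g).$$

So the subspace of $\mathbb R^k$ formed by the linear relations among the $j_i(y,g)$ is an $a$-invariant function on $Z_c$. By Moore's theorem it is constant. It is then zero, because the $j_i$ are independent. Thus $k\le\dim U_0\cdot\dim V$.

The maps $U_0\to\mathcal S(V)$ commuting with $a$ therefore form a finite-dimensional space. This space contains $z|_{U_0}$ for every $z\in C(a)$, which proves the claim.

Since $\dim A\ge2$, every restricted root space, including the zero one, is centralized by some $a\in A\setminus\{1\}$. So some finite product $O$ of groups $C(a)$ contains a neighbourhood of $1$, and it also contains $A$. As $G$ is connected and $K$ is compact, $K\subset O^r$ for some $r$. Hence $G=KAK=O^{2r+1}$. Now apply the claim finitely many times, starting from $U_0=\mathbb Rs$.

**Step 4. Construction of $F$.**

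Let $\alpha$ and $\beta$ denote the actions of $G$ on $U$ and $V$. The action $\alpha$ is continuous, because translation is continuous for local convergence in measure.

The evaluation maps $e(y,g):U\to V$ satisfy $e(y,gh)=e(y,g)\alpha(h)$. By Fubini, $e(y,g)=e(y)\alpha(g)$ for some measurable $e:Y\to\operatorname{Hom}(U,V)$. The section identity becomes

$$e(\lambda y)\,\alpha(c(\lambda,y))=\beta(d(\lambda,y))\,e(y).\tag{1}$$

By Lemma 1 for $c$, the kernel of $e(y)$ is a constant $G$-invariant subspace. Its elements are sections that vanish almost everywhere, so it is zero. By Lemma 1 for $d$, the image of $e(y)$ is $G$-invariant, so it is $V$. Thus $e(y)$ is invertible.

Identify $\mathfrak g$ with its image in $\operatorname{End}V$. By (1) and Lemma 1 for $c$, the Lie algebra

$$\mathfrak l=e(y)^{-1}\mathfrak g\,e(y)\subset\operatorname{End}U$$

is independent of $y$ and is normalized by $\alpha(G)$. Let $\varphi:G\to\operatorname{Aut}\mathfrak l$ be this conjugation action. Let $J(y):\mathfrak l\to\mathfrak g$ be conjugation by $e(y)$, an isomorphism of Lie algebras. Then (1) gives

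$$J(\lambda y)\,\varphi(c(\lambda,y))=d(\lambda,y)\,J(y).$$

If $\varphi$ were trivial, the images under $J(y)$ of a fixed line would contradict Lemma 1 for $d$, since $\mathfrak g$ has no invariant line.

Fix an isomorphism $\mathfrak l\cong\mathfrak g$. The differential of $\varphi$ is a nonzero homomorphism $\mathfrak g\to\operatorname{Der}\mathfrak g=\mathfrak g$, hence an automorphism $h\in H$. Since $G$ is connected, $\varphi(g)=hgh^{-1}$. The map $F(y)=J(y)h$ is the required solution. ∎

## 4. Every lattice cocycle comes from a lattice

**Proposition 4.** *Every lattice cocycle has the form*

$$c(\lambda,y)=f(\lambda y)\,\rho(\lambda)\,f(y)^{-1},$$

*where $f:Y\to H$ is measurable, and $\rho:\Lambda\to H$ is a homomorphism with finite kernel whose image is a lattice.*

*Proof.* Both $c(\lambda,y)$ and $c(\lambda,y')$ are lattice cocycles over the diagonal action on $Y^2$. Proposition 3 gives $F:Y^2\to H$ with

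$$F(\lambda y,\lambda y')\,c(\lambda,y')=c(\lambda,y)\,F(y,y').\tag{2}$$

Uniqueness over $Y^3$ gives $F(y,y')F(y',y'')=F(y,y'')$. Fix a typical $y''$ and put $f(y)=F(y,y'')$. Then $F(y,y')=f(y)f(y')^{-1}$, and (2) reads

$$f(\lambda y')^{-1}c(\lambda,y')f(y')=f(\lambda y)^{-1}c(\lambda,y)f(y).$$

Both sides therefore equal a constant $\rho(\lambda)$. The cocycle identity shows that $\rho$ is a homomorphism.

The action on $Y\times H$ defined by $c$ consists of $[H:G]$ copies of $Y\times G$. The map $(y,h)\mapsto(y,f(y)^{-1}h)$ conjugates it to the action $\lambda(y,h)=(\lambda y,\rho(\lambda)h)$. So the latter has a fundamental domain $D'$ of finite measure.

The function $\psi(h)=\nu\{y:(y,h)\in D'\}$ is bounded and integrable. Since $\nu$ is invariant,

$$\sum_{\lambda\in\Lambda}\psi(\rho(\lambda)h)=1\tag{3}$$

for almost every $h$. After convolving on the right with a continuous compactly supported probability density, we may assume that $\psi$ is continuous and that (3) holds for every $h$.

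Take $h$ with $\psi(h)>0$. By (3), only finitely many $\lambda$ have $\rho(\lambda)$ in a small neighbourhood of $1$. So $\ker\rho$ is finite and $\rho(\Lambda)$ is discrete. Integrating (3) over $\rho(\Lambda)\backslash H$ shows that the covolume is $|\ker\rho|\int\psi<\infty$. ∎

## 5. Measures invariant under a lattice

**Lemma 5.** *Let $\Gamma,\Delta<G$ be lattices. An ergodic $\Gamma$-invariant probability measure $\zeta$ on $G/\Delta$ either has an atom or is Haar measure.*

*Proof.* Assume that $\zeta$ has no atom. On $M=G/\Gamma\times G/\Delta$, consider the probability measure

$$m=\int_{G/\Gamma}\delta_{g\Gamma}\otimes g_*\zeta\ d(g\Gamma).$$

The diagonal action of $G$ on $(M,m)$ is induced from the action of $\Gamma$ on $(G/\Delta,\zeta)$. It is therefore pmp and ergodic.

Write $h*z$ for the action of $h\in G$ on the second coordinate alone, and let $S$ be the stabilizer of $m$ for this action. It is closed, and it is normal because $m$ is diagonally invariant. If $S=G$, then almost every fibre measure $g_*\zeta$ is Haar, and we are done. As $G$ is simple, it suffices to find one element $h\ne1$ of $S$.

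Let $u_t$ be a nontrivial unipotent one-parameter subgroup, acting diagonally. It is ergodic by Moore's theorem. Apply the theorems of Birkhoff and Egorov to a countable uniformly dense subset of $C_c(M)$. This gives a set $Q$ of positive measure such that, for every $\phi\in C_c(M)$,

$$\frac1T\int_0^T\phi(u_tz)\,dt\ \longrightarrow\ \int\phi\,dm\qquad\text{uniformly for }z\in Q.\tag{4}$$

By subtraction, the same holds for averages over $[(1-\varepsilon)T,T]$, for each fixed $\varepsilon\in(0,1)$.

The fibre measures have no atoms, so some fibre over $G/\Gamma$ meets $Q$ in an uncountable set. Hence there are points $z\in Q$ and $z_n=h_n*z\in Q$ with $h_n\to1$ and $h_n\ne1$. We have

$$u_tz_n=p_n(t)*u_tz,\qquad\text{where }\ p_n(t)=u_th_nu_{-t}.$$

The $p_n$ are polynomials of bounded degree with values in $\operatorname{End}\mathfrak g$. If some $p_n$ is constant, then (4) at $z$ and $z_n$ shows that $h_n\in S$.

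Otherwise, for large $n$, let $T_n>0$ be the first time at which $\|p_n(T_n)-1\|=1/2$ in operator norm. Since $p_n\to1$ locally uniformly, $T_n\to\infty$. The polynomials $\tau\mapsto p_n(\tau T_n)$ have bounded degree and are uniformly bounded on $[0,1]$. So a subsequence converges uniformly to a polynomial $p$. Its values are invertible, and they lie in $G$ because $G$ is closed in $\mathrm{GL}(\mathfrak g)$. Put $h=p(1)$. Then $h\ne1$.

Compare the averages of $\phi(u_tz_n)$ and $\phi(h*u_tz)$ over $[(1-\varepsilon)T_n,T_n]$, and let $n\to\infty$. We obtain

$$\Big|\int\phi\,dm-\int\phi(h*w)\,dm(w)\Big|\ \le\ \sup_{1-\varepsilon\le\tau\le1}\ \sup_{w\in M}\big|\phi(p(\tau)*w)-\phi(h*w)\big|.$$

The right side tends to $0$ with $\varepsilon$, because $\phi\in C_c(M)$. So $h\in S$. ∎

## 6. Proof of the theorem

### Reduction to a free action

Let $\Gamma_0$ be the intersection of $\Gamma$ with the centre of $\tilde G$. The orbit relation of $\Gamma/\Gamma_0$ on $X/\Gamma_0$ is isomorphic to the restriction of the original relation to any Borel transversal for $\Gamma_0$. Finitely many such transversals cover $X$. So an action is weakly orbit equivalent to $X$ if and only if it is weakly orbit equivalent to $X/\Gamma_0$. The standard quotients and the spaces $X_\pi$ are also the same for both.

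We may therefore assume that $\Gamma<G$. By Stuck–Zimmer, $\Gamma$ then acts freely. We discard invariant null sets when convenient.

### The lattice cocycle

Let $\theta:X_0\to Y_0$ be the given isomorphism of restricted orbit relations. By ergodicity, $\Gamma X_0=X$ and $\Lambda Y_0=Y$. Put

$$\Omega=\{(\gamma x,\ \lambda\theta(x)):\ x\in X_0,\ \gamma\in\Gamma,\ \lambda\in\Lambda\}\subset X\times Y.$$

The group $\Gamma\times\Lambda$ acts freely on $\Omega$. The fibres of $\Omega\to X$ are the $\Lambda$-orbits, and the fibres of $\Omega\to Y$ are the $\Gamma$-orbits. Both projections have Borel sections, since $\Omega$ is a countable union of translates of the graph of $\theta$.

Lift $\mu$ and $\nu$ to $\Omega$ by counting measure on the fibres. The two lifts are invariant and ergodic under $\Gamma\times\Lambda$. They are equivalent, because $\theta$ preserves the measure class. Hence they are proportional.

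Choose a Borel map $r:Y\to X$ with $(r(y),y)\in\Omega$. Define a cocycle $c:\Lambda\times Y\to\Gamma$ by $r(\lambda y)=c(\lambda,y)r(y)$. Under the bijection

$$Y\times\Gamma\to\Omega,\qquad(y,\gamma)\mapsto(\gamma^{-1}r(y),y),$$

the action of $\Lambda$ becomes $\lambda(y,\gamma)=(\lambda y,c(\lambda,y)\gamma)$. A section of $\Omega\to X$ gives a fundamental domain $D_0\subset Y\times\Gamma$ of finite measure for this action. If $P$ is a fundamental domain for $\Gamma\backslash G$, then

$$\{(y,\gamma p):\ (y,\gamma)\in D_0,\ p\in P\}$$

is a fundamental domain of finite measure in $Y\times G$. So $c$ is a lattice cocycle.

### The quotient map

Take $f$ and $\rho$ from Proposition 4, and put $\Lambda_0=\ker\rho$. Define $\Phi:\Omega\to H$ by $\Phi(\gamma r(y),y)=\gamma f(y)$. Then

$$\Phi(\gamma x,\lambda y)=\gamma\,\Phi(x,y)\,\rho(\lambda)^{-1}.\tag{5}$$

Thus $\pi(x)=\Phi(x,y)\rho(\Lambda)$ is a well-defined $\Gamma$-equivariant map $X\to H/\rho(\Lambda)$. By ergodicity, its values lie in one of the finitely many $G$-orbits.

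For any $h\in H$, we may replace $(\Phi,\rho)$ by $(\Phi h,\ h^{-1}\rho h)$ without affecting (5). So we may assume that this orbit is the orbit of the base point. It is then $G/\Delta$, where $\Delta=G\cap\rho(\Lambda)$ is a lattice in $G$. By Lemma 5, $\pi_*\mu$ has an atom or is Haar measure.

In both cases we use the following observation.

(∗) *Let $L$ have an ergodic pmp action, let $E$ be a set of positive measure, and let $L_1<L$. Suppose that for $z\in E$ and $\ell\in L$, we have $\ell z\in E$ exactly when $\ell\in L_1$. Then $L_1$ has finite index, and $E$ is one of its ergodic components.*

Indeed, the translates of $E$ indexed by $L/L_1$ are disjoint. Moreover, each $L_1$-invariant subset of $E$ is the intersection of $E$ with an $L$-invariant set.

### Case 1: $\pi_*\mu$ has an atom

After a further replacement as above, the atom is the base point. Then $\Phi^{-1}(1)$ has positive measure. Let $X_1$ and $Y_1$ be its projections to $X$ and $Y$, and put

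$$\Gamma_1=\Gamma\cap\rho(\Lambda),\qquad\Lambda_1=\rho^{-1}(\Gamma).$$

By (5), observation (∗) applies to $(X_1,\Gamma_1)$ and to $(Y_1,\Lambda_1)$.

Also by (5), the projection $\Phi^{-1}(1)\to Y_1$ is bijective, and the fibres of $\Phi^{-1}(1)\to X_1$ are the $\Lambda_0$-orbits. Both projections preserve measure up to a constant factor. We obtain an isomorphism of normalized measure spaces

$$Y_1/\Lambda_0\cong X_1.$$

It is equivariant with respect to $\rho:\Lambda_1/\Lambda_0\cong\Gamma_1$, because $(\rho(\lambda),\lambda)$ preserves $\Phi^{-1}(1)$ for $\lambda\in\Lambda_1$. So the two actions are virtually isomorphic.

### Case 2: $\pi_*\mu$ is Haar measure

Now $\pi$ is a standard quotient, and $\Phi^{-1}(G)$ has positive measure. Let $Y_1$ be its projection to $Y$, and put $\Lambda_1=\rho^{-1}(G)$. By (5), observation (∗) applies to $(Y_1,\Lambda_1)$.

The map $(x,y)\mapsto(x,\Phi(x,y))$ sends $\Phi^{-1}(G)$ onto $\Omega_\pi$, and its fibres are the $\Lambda_0$-orbits. It preserves measure up to a constant factor. It is equivariant with respect to $\mathrm{id}\times\rho:\Gamma\times\Lambda_1\to\Gamma\times\Delta$. Dividing by $\Gamma$ gives

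$$Y_1/\Lambda_0\cong X_\pi,$$

equivariantly with respect to $\Lambda_1/\Lambda_0\cong\Delta$. So $\Lambda\curvearrowright Y$ is virtually isomorphic to $\Delta\curvearrowright X_\pi$.

### The converse

Let $\pi:X\to G/\Delta$ be any standard quotient. The projection $\Omega_\pi\to G$ is equivariant, and it carries the measure to a Haar measure. So fundamental domains for $\Gamma$ and $\Delta$ in $G$ pull back to fundamental domains of finite measure in $\Omega_\pi$. In particular, $X_\pi$ has a finite $\Delta$-invariant measure. It is ergodic because $\Gamma$ is ergodic on $\Omega_\pi/\Delta=X$.

The action on $X_\pi$ is free because its quotient $\Delta\curvearrowright\Gamma\backslash G$ is free. Indeed, for $\delta\ne1$, the set $\{g:g\delta g^{-1}\in\Gamma\}$ is a countable union of cosets of the centralizer of $\delta$. That centralizer is a proper closed subgroup, so the set is null.

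Finally, choose the two fundamental domains in $\Omega_\pi$ to overlap in positive measure. Their intersection embeds in both $X$ and $X_\pi$. On it, both orbit relations coincide with the orbit relation of $\Gamma\times\Delta$. So the two actions are weakly orbit equivalent. ∎

**Remark.** Any measure equivalence coupling of $\Gamma<G$ with a countable group $\Lambda$ has the form $Y\times\Gamma$, and gives a lattice cocycle exactly as above. Proposition 4 therefore also reproves the main assertion of [F1]: such a group $\Lambda$ maps with finite kernel onto a lattice in $H$.
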